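\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}

\title{Periods and the pliability of Fano 3-folds with an anticanonical K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

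\begin{abstract}
We prove that the volume preserving Fano models of a 3-fold with an anticanonical K3 surface form finitely many unirational families. Only finitely many models occur if no irrational curve on the surface is blown up. As an application, if a Fano 3-fold has a Du Val anticanonical divisor, then chains of Sarkisov links initiated by Kawamata blow ups lead to only finitely many Fano 3-folds. No classification of Fano 3-folds and no generality assumption is used.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Iskovskikh and Manin \cite{IM}, a smooth quartic 3-fold is the only Mori fibre space in its birational class. The same rigidity holds for quasi-smooth Fano 3-fold hypersurfaces of index one \cite{CPR,CP} and for 18 families in codimension two \cite{Ok,AZ}. For a Fano 3-fold that is not rigid, the problem is to describe its \emph{pliability}, the set of Mori fibre spaces birational to it up to square equivalence \cite{CM}. Corti and Reid suggested that this should often be a finite set or a finite union of algebraic varieties \cite[\S4.6]{CR}.

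The evidence comes from computing Sarkisov links one variety at a time. The 2-ray game, as organised by Ahmadinezhad and Zucconi \cite{AZ}, tests whether a given blow up leads to a new model. It does not say whether repeating the game on the new models will ever stop producing others. We prove general finiteness theorems of this kind for volume preserving maps. The results are stated first, and the method is outlined afterwards.

\subsection{Finiteness of pliability}
A \emph{K3 pair} $(X,S)$ consists of a rationally connected normal projective 3-fold $X$ and a prime divisor $S$, such that $K_X+S\sim0$ and $(X,S)$ is canonical. Then $S$ is a K3 surface with Du Val singularities, and up to a scalar there is a unique 3-form $\Omega$ with divisor $-S$. A birational map of K3 pairs is \emph{volume preserving} if it identifies these forms up to a scalar. Corti and Kaloghiros established a Sarkisov program for such maps \cite{CK}.

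A \emph{Fano pair} is a K3 pair with $-K_X$ ample. A \emph{Fano model} of $(X,S)$ is a Fano pair with a volume preserving birational map to $(X,S)$.

Fano 3-folds with canonical singularities are bounded \cite{KMMT}, so we can fix $m$ with $-mK$ very ample on all of them. We record a Fano pair by the embedding given by $|-mK_X|$ and the hyperplane that cuts out $mS$. Fano pairs then form a constructible subset $\cF$ of a projective parameter scheme. Isomorphism classes are the orbits of the projective linear group $G$.

\begin{theorem}\label{main}
Let $(X,S)$ be a K3 pair. The Fano models of $(X,S)$ form a Zariski closed subset of $\cF$, and each of its finitely many irreducible components is unirational. In particular, the set of their isomorphism classes is finite or uncountable.
\end{theorem}

The terminal $\Q$-factorial Fano 3-folds of Picard number one form an open subset of $\cF$ \cite[\S12.1]{KM92}, \cite{dFH}. So Theorem~\ref{main} confirms the expectation of Corti and Reid for the Fano part of the volume preserving pliability of every K3 pair. The closest earlier result is that of Araujo, Corti and Massarenti \cite{ACM}, who compute this pliability for $\PP^3$ with a very general quartic having one $A_1$ or $A_2$ point. In the second case positive dimensional families occur. The next theorem locates their source.

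Call a volume preserving map \emph{tame} if it is regular at the generic point of every irrational curve in $S$.

\begin{theorem}\label{tame}
Up to isomorphism, only finitely many Fano pairs are targets of tame maps from a given K3 pair.
\end{theorem}

This has consequences for ordinary pliability. Call a Sarkisov link between Fano 3-folds \emph{basic} if it starts by extracting a divisor of discrepancy at most $1$ from a non-Gorenstein point. Links initiated by Kawamata blow ups are basic. A Fano 3-fold is \emph{solid} if it is not birational to a Mori fibre space over a curve or a surface.

\begin{cor}\label{links}
Let $X$ be a terminal $\Q$-factorial Fano 3-fold of Picard number one, and suppose that $|-K_X|$ has a member with Du Val singularities.
\begin{enumerate}
\item Up to isomorphism, only finitely many Fano 3-folds are reached from $X$ by chains of basic links.
\item If $X$ is solid and every Sarkisov link in its birational class is basic, then the pliability of $X$ is finite and $\Bir(X)$ is finitely generated.
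\end{enumerate}
\end{cor}

Whether solid Fano varieties have finite pliability is asked in \cite[Question~70]{DO}. For surfaces over non-closed fields the answer is negative \cite{KY}. We do not settle the question for all complex 3-folds, since we need a Du Val anticanonical divisor and links that preserve its volume form.

\subsection{Periods and volume preserving maps}
We study the class of $\Omega$ in the mixed Hodge structure of $X\setminus S$. It determines the pair locally in moduli. Under volume preserving maps it changes only through the Jacobians of curves in $S$, and the induced maps on cohomology have bounded norm, however complicated the birational map is. The algebraicity of Hodge loci \cite{CDK,BP,BPS} then gives Theorem~\ref{tame}. For Theorem~\ref{main} we also show that the blown up curves move freely in their linear systems, and that this accounts for all the remaining variation of the periods.

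The use of Torelli theorems to count birational models goes back to Szendr\H{o}i's work on Calabi--Yau 3-folds \cite{Sz}. Finiteness results for klt Calabi--Yau pairs are in \cite{Xu,Se}. They do not apply to K3 pairs, which have infinitely many crepant divisors. For a Torelli theorem with maximal boundary, see \cite{Lu}.

\subsubsection*{Notation and convention}
We work over $\C$ and follow \cite{KM98}. A curve is irrational if its normalisation has positive genus. The lattice of a cohomology group is the image of integral cohomology, and subquotients carry the induced lattices. Morphisms of mixed Hodge structures are required to preserve lattices. A subset of a polydisc is \emph{thick} if it is not contained in countably many proper closed analytic subsets. Every countable cover of a polydisc has a thick member.

\section{K3 pairs and volume preserving maps}

In this section we factorise, deform and specialise volume preserving maps.

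\subsection{Good models}
Let $(X,S)$ be a K3 pair. The discrepancy of a divisor $E$ with respect to the pair is $\ord_E\Omega$. Both $X$ and $S$ are smooth at the generic point of any curve in $S$ \cite[Theorem~4.5]{KM98}. A birational contraction that does not contract $S$ yields another K3 pair and is volume preserving.

A volume preserving map restricts to a birational map of Du Val K3 surfaces, which contracts no irrational curve. Hence a composition of tame maps is tame.

\begin{defi}
A K3 pair $(Y,S)$ is \emph{good} if $Y$ is $\Q$-factorial and terminal, and both $Y$ and $S$ are smooth along $S$. Such a $Y$ is Gorenstein.

A \emph{smooth model} of $(X,S)$ is a smooth projective birational model $M$ on which $S$ appears as a smooth divisor $S_M$. There $\operatorname{div}\Omega=R-S_M$ with $R\ge0$.
\end{defi}

On a smooth model, $\ord_E\Omega=a(E,M,S_M)+\ord_ER$. For exceptional $E$ the first term is non-negative, and it vanishes only if the centre is a curve in $S_M$. The same holds on a good pair, with $R=0$. So in both cases:
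\begin{equation}\label{centre}
\begin{minipage}{0.82\textwidth}
an exceptional divisor $E$ with $\ord_E\Omega=0$ is centred at a curve that lies in the transform of $S$ and does not lie in $R$.
\end{minipage}
\end{equation}

\begin{lm}\label{good}
For every K3 pair $(X,S)$ there is a volume preserving morphism $(Y_0,S_0)\to(X,S)$ from a good pair.
\end{lm}

\begin{proof}
Take a log resolution $M\to X$ and run the $(K_M+S_M)$-MMP over $X$. It contracts exactly the components of $R$ and is an isomorphism on $M\setminus R$. The result is a $\Q$-factorial K3 pair $(Y_0,S_0)$. By \eqref{centre}, every divisor exceptional over $Y_0$ with $\ord_E\Omega=0$ has centre in $S_0$. Since $a(E,Y_0)=\ord_E\Omega+\ord_ES_0$, the variety $Y_0$ is terminal.

The curve $R\cap S_M$ is the zero locus of the residue of $\Omega$, that is, the exceptional locus of $S_M$ over its minimal model. So every curve of the minimal K3 surface survives on $S_0$, and $S_0$ is smooth.

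Take the local index one cover of the divisor $S_0$ at a point $p\in S_0$. The preimage of $S_0$ is normal, because the pair is plt, and it is \'etale over $S_0\setminus\{p\}$. As $S_0$ is smooth, the cover is trivial. Thus $S_0$ is Cartier and $Y_0$ is smooth at $p$.
\end{proof}

\subsection{Factorisation and deformation}
Let $(Y,S)$ be good and let $\Gamma\subset S$ be an integral curve, possibly singular. Locally $S=(s=0)$ and $\Gamma=(s=g(y,z)=0)$. The blow up of $\Gamma$ has the charts $s=\alpha g$ and $g=\beta s$. The first is smooth and contains the transform $(\alpha=0)$ of $S$, which we identify with $S$. The second has isolated $cA$ points. The exceptional divisor is irreducible and Cartier, and $\Omega$ has order zero along it. So the blow up is again a good pair.

\begin{lm}\label{factor}
A volume preserving map from a good pair $(Y_0,S)$ to a Fano pair $(X',S')$ factors as
\[
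Y_0\longleftarrow Y_1\dashrightarrow Y_2\longrightarrow X'.
\]
Here $Y_1$ is obtained by successively blowing up integral curves $\Gamma_1,\dots,\Gamma_k$ in $S$, the middle map is a sequence of flops in curves disjoint from $S$, and the last map is a morphism.
\end{lm}

\begin{proof}
Let $\mathcal L$ be the transform of $|-mK_{X'}|$. As long as a curve of $S$ lies in the base locus of $\mathcal L$, blow it up. Each step decreases the fixed part of $\mathcal L|_S$, so the process stops, at $Y_1$ say. If a divisor of $X'$ were exceptional over $Y_1$, then by \eqref{centre} its centre would be a base curve in $S$. Hence $Y_1\dashrightarrow X'$ is a birational contraction.

For general $D\in\mathcal L$ and small $\varepsilon>0$, run the MMP for $K_{Y_1}+S+\varepsilon D\sim_\Q\varepsilon D$. A curve $C$ with $D\cdot C<0$ is a base curve. So each contraction is small, and $K\cdot C=-S\cdot C\le0$. A $\Q$-factorial Gorenstein terminal 3-fold has no flipping contraction \cite{Cu}. Therefore $C$ is disjoint from $S$, and each step is a flop to another good pair. We reach $Y_2$ with $D$ nef.

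On a common resolution of $Y_2$ and $X'$, the fixed part of the pull back of $\mathcal L$ is exceptional and nef over $X'$. It is zero by the negativity lemma, so $Y_2\to X'$ is a morphism.
\end{proof}

Put $P=|\Gamma_1|\times\dots\times|\Gamma_k|$, with the given curves as origin. For $t\in P$ near $0$ let $Y_{1,t}$ be the corresponding iterated blow up of $Y_0$.

\begin{lm}\label{deform}
Let $x\in\cF$ represent $(X',S')$. There are a polydisc $0\in\Delta\subset P$ and a holomorphic map $\psi\colon\Delta\to\cF$ with $\psi(0)=x$ and the following property. For each $t$, the pair $\psi(t)$ is the target of a volume preserving birational contraction from $Y_{1,t}$ that is regular along $S$ and is given by a complete linear system.
\end{lm}

\begin{proof}
The $Y_{1,t}$ form a flat family. Flops of terminal 3-folds extend to deformations, compatibly with base change \cite[Theorem~11.10]{KM92}. We obtain a deformation $Y_{2,t}$ of $Y_2$, isomorphic to $Y_{1,t}$ in codimension one and near $S$.

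As $X'$ has rational singularities, $Y_2\to X'$ extends to morphisms $Y_{2,t}\to X'_t$ onto a deformation of $X'$ \cite[Proposition~11.4]{KM92}. For small $t$ they are birational and do not contract $S$. The total space of a deformation of canonical singularities is canonical \cite{Ka}, so the $X'_t$ are Fano. Embedding the family by $|-mK|$ gives $\psi$.
\end{proof}

\subsection{Specialisation}
The next argument is a variant of that of Matsusaka and Mumford \cite{MM}; compare \cite{CKT}.

\begin{lm}\label{special}
Let $(\cX,\cS)$ be the family given by a morphism from a smooth pointed curve $0\in C$ to $\cF$. Let $(X,S)$ be a K3 pair, and let $\cX\dashrightarrow X\times C$ be a birational map over $C$ that is volume preserving on general fibres. Then the central fibre $(\cX_0,\cS_0)$ is a Fano model of $(X,S)$.
\end{lm}

\begin{proof}
Let $M$ be a smooth model of $(X,S)$ and let $\tau$ be a parameter at $0$. Near $\cX_0$, the relative form $\Omega$ has divisor $e\cX_0-\cS$ for some $e\in\Z$. Then $\tau^{-e}\Omega$ restricts to the volume form of the central fibre, so its residue restricts to a non-zero form on $\cS_0$. The divisor $\cS_0\subset\cS$ is not ruled, so it is not exceptional over $S_M\times C$. It is therefore $S_M\times0$, and $e=0$.

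Thus $\Omega\wedge d\tau/\tau$ has a pole along $\cX_0$. This makes $\cX_0$ a log canonical place of the normal crossing pair $(M\times C,\,S_M\times C+M\times0)$. Its centre is $M\times0$ or $S_M\times0$. A Fano 3-fold cannot dominate a K3 surface, so the centre is $M\times0$. The resulting birational map $\cX_0\dashrightarrow M$ preserves $\Omega$.
\end{proof}

\section{Finiteness via periods}

In this section we compare the periods of birational K3 pairs, and then let the target vary in a family.

\subsection{The Hodge structure of a smooth model}
Let $M$ be a smooth model. Cup product is a unimodular polarisation of $H^3(M)$, which has types $(2,1)$ and $(1,2)$. Let $T\subset H^2(S_M,\Q)$ be the transcendental part. It is the smallest Hodge substructure containing the residue $\omega$ of $\Omega$, and with its intersection form it is a birational invariant of $S$.

Let $V(M)$ be the smallest mixed Hodge substructure of $H^3(M\setminus S_M,\Q)$ that contains $H^3(M)$ and whose complexification contains $\Omega$. Since $H^1(S_M)=0$, the residue sequence gives
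\[
0\to H^3(M)\to V(M)\to T(-1)\to0 .
\]
In particular $V(M)$ has no non-zero morphism to a Hodge structure of type $(2,2)$.

\begin{lm}\label{blowup}
Let $M_1\to M$ be the blow up of a point or a smooth curve $C\subset S_M$. Restriction $V(M_1)\to V(M)$ is surjective on lattices. Its kernel is the second summand of $H^3(M_1)=H^3(M)\oplus H^1(C)(-1)$.
\end{lm}

\begin{proof}
The complement $E^\circ$ of $M\setminus S_M$ in $M_1\setminus S_{M_1}$ is $\mathbb A^2$ or an $\mathbb A^1$-bundle over $C$. Consider the Gysin sequence with integer coefficients
\[
H^1(E^\circ)(-1)\to H^3(M_1\setminus S_{M_1})\to H^3(M\setminus S_M)\to H^2(E^\circ)(-1).
\]
It identifies the kernel. This kernel lies in $V(M_1)$, and restriction preserves $\Omega$, so $V(M_1)$ is the full preimage of $V(M)$. The last group is torsion free of type $(2,2)$. Hence every integral class in $V(M)$ lifts to an integral class.
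\end{proof}

Let $(X',S')$ be a Fano pair. Choose a log resolution $M'\to X'$ that is an isomorphism wherever $X'$ and $S'$ are smooth. Let $D=\sum D_i$ be the union of $S_{M'}$ and the exceptional divisors, and put $U'=M'\setminus D$. Then
\[
F^3H^3(U')=H^0(K_{M'}+D)=\C\,\Omega' .
\]
We polarise $\Gr^W_3H^3(U')$ as a quotient of $H^3(M')$. We polarise $\Gr^W_4H^3(U')$ as a subquotient of $\bigoplus H^2(D_i)(-1)$, using an ample class on $M'$ and, up to sign, the intersection form on primitive classes. A morphism from $V(M)$ is \emph{short} if it does not increase Hodge norms on $\Gr^W_3$ and $\Gr^W_4$.

\begin{lm}\label{compare}
A tame map $M\dashrightarrow X'$ induces a short morphism $u\colon V(M)\to H^3(U')$ with $u(\Omega)\in\C^*\Omega'$. If $\Lambda\subset H^3(M)$ is a unimodular Hodge sublattice, then $u(\Lambda)$ is the image of a unimodular Hodge sublattice of $H^3(M')$.
\end{lm}

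\begin{proof}
The generic point of an irrational curve in $S_M$ goes to the generic point of a curve in $S'$, over which $M'\to X'$ is an isomorphism. So the indeterminacy locus of $M\dashrightarrow M'$ contains no irrational curve of $S_M$. Resolve it by blowing up smooth centres that lie over this locus and have normal crossings with the transform of $S_M$. We get morphisms $p\colon M''\to M$ and $q\colon M''\to M'$.

If a centre is not contained in the transform of $S_M$, pull back is defined on $V$. If it is contained there, it is a point or a rational curve, and we invert the isomorphism of Lemma~\ref{blowup}. Altogether we obtain $V(M)\to V(M'')$, which preserves $\Omega$ and equals $p^*$ on $H^3(M)$. Let $u$ be the composition
\[
V(M)\to V(M'')\to H^3(q^{-1}U')\xrightarrow{\ q_*\ }H^3(U').
\]
As $q_*q^*$ is the identity, $u(\Omega)\in\C^*\Omega'$.

On $\Gr_3^W$ the map $u$ is induced by $q_*p^*$. Here $p^*$ is an isometric embedding and $q_*$ is adjoint to one. On $\Gr_4^W$ it is determined by the image of $\omega$. Since $\Omega'$ has a pole only along $S_{M'}$, it is induced by the natural isometric embedding $T\to H^2(S_{M'})$. Hence $u$ is short.

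A principally polarised abelian variety is uniquely a product of indecomposable ones \cite[\S3]{CG}. Both $p^*\Lambda$ and $q^*H^3(M')$ are therefore sums of indecomposable factors of $H^3(M'')$. The lattice $q_*p^*\Lambda$ is identified with the sum of their common factors, so it is unimodular.
\end{proof}

\subsection{Local Torelli}
Let $Z$ be an irreducible closed subset of the parameter scheme in which $\cF$ is dense. By generic flatness and generic smoothness there is a dense smooth affine open $B\subset Z$, contained in $\cF$, over which the family $(\cX,\cS)$ has a relative volume form $\Omega$ and a simultaneous log resolution $(\cM,\cD)$ of the above kind.

The groups $H^3(U_z)$, for $z\in B$, form an admissible graded polarised variation of mixed Hodge structure $\cH$ \cite{SZ}. Define
\[
\kappa\colon T_B\to\Gr_F^2\cH,\qquad \kappa(\xi)=\nabla_\xi\Omega \bmod F^3 .
\]
We shrink $B$ so that $\kappa$ has constant rank, and call such a $B$ \emph{prepared}.

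\begin{lm}\label{torelli}
If $B$ is prepared, then $\ker\kappa_z$ is tangent to the $G$-orbit of $z$ for every $z\in B$.
\end{lm}

\begin{proof}
Let $\xi$ be a section of the subbundle $\ker\kappa$, with Kodaira--Spencer class $\theta\in H^1(\cM,T_{\cM/B}(-\log\cD))$. By \cite[\S1.4]{Katz}, and because $B$ is affine,
\[
\theta\lrcorner\,\Omega=\pm\kappa(\xi)=0\quad\text{in }H^1(\cM,\Omega^2_{\cM/B}(\log\cD)).
\]
Let $\cX^\circ$ be the complement of the exceptional divisors. On it, contraction with $\Omega$ is an isomorphism between these two sheaves. So $\theta|_{\cX^\circ}=0$, and $\xi$ lifts to a vector field on $\cX^\circ$ tangent to $\cS$.

The variety $\cX$ is normal and $\cX\setminus\cX^\circ$ has codimension at least two, so the lift extends to $\cX$. Its flow identifies the pairs along each integral curve of $\xi$. Thus these curves lie in $G$-orbits.
\end{proof}

Now let $(Y_0,S)$ be good and let $P=\prod|\Gamma_j|$ as before. The general member of the linear system of an integral curve on a K3 surface is smooth, and its genus is the dimension of the system.

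Fix a resolution $M_0\to Y_0$ that is an isomorphism over the smooth locus. For $t\in P$ with all $\Gamma_{j,t}$ smooth, let $M(t)$ be the corresponding iterated blow up of $M_0$. By Lemma~\ref{blowup} there is an exact sequence of lattices
\begin{equation}\label{sequence}
0\to\Lambda_t\to V(M(t))\to V(M_0)\to0,\qquad \Lambda_t=\bigoplus_jH^1(\Gamma_{j,t})(-1),
\end{equation}
and $\Lambda_t$ is unimodular in $H^3(M(t))$. Write $\Omega_t$ for the class of $\Omega$ in $V(M(t))$.

\begin{lm}\label{curves}
The map $\xi\mapsto\nabla_\xi\Omega_t$ is an isomorphism $T_tP\to F^2\Lambda_t$.
\end{lm}

\begin{proof}
The image of $\Omega_t$ in $V(M_0)$ is constant, so $\nabla_\xi\Omega_t\in F^2\Lambda_t$. Both spaces have dimension $\sum g(\Gamma_{j,t})$, so it suffices to prove injectivity.

Suppose $\nabla_\xi\Omega_t=0$. As in Lemma~\ref{torelli}, the first order deformation along $\xi$ of the smooth locus of $(Y_{1,t},S)$ is trivial. Since $H^0(T_S)=0$, any trivialisation restricts to the given one on $S$.

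Let $E_j$ be the total transform of the $j$th exceptional divisor. From $h^0(\cO_{M(t)}(E_j))=1$ and $H^1(\cO_{M(t)})=0$ we get $H^0(\cO_{E_j}(E_j))=0$. So $E_j$ does not move in the trivialised family, and neither does $\Gamma_{j,t}=E_j|_S$. Hence $\xi=0$.
\end{proof}

\subsection{Hodge loci}
We use the algebraicity of Hodge loci in the following form.

\begin{theorem}[\cite{CDK,BP,BPS}]\label{loci}
Let $\mathcal V$ be an admissible graded polarised integral variation of mixed Hodge structure on a smooth irreducible quasi-projective variety $B$. Suppose that integral classes $\alpha_z\in W_0\cap F^0$ are given at a Zariski dense set of points, and that their images in $\Gr^W_0$ have bounded norm. Then, after an \'etale base change with irreducible source, there is a flat section of $\mathcal V$, everywhere a Hodge class, that agrees with $\alpha_z$ at a dense set of lifts of these points.
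\end{theorem}

Indeed, by \cite{CDK} the locus of Hodge classes of bounded norm in $\Gr_0^W$ is finite over $B$, so one dominant component contains a dense set of our points. On it, the obstruction to lifting the class to $\mathcal V$ is an admissible generalised normal function. Its zero locus is algebraic \cite[\S3]{BPS}, so it vanishes identically. The lift is unique because $W_{-1}$ contains no Hodge classes.

\begin{prop}\label{flat}
Let $M_0$ be a smooth model of a K3 pair, let $B$ be prepared, and let $\Theta\subset B$ be Zariski dense. Suppose that for each $z\in\Theta$ we are given
\begin{enumerate}
\item a subspace $N_z\subset H^3(U_z,\Q)$ spanned by the image of a unimodular Hodge sublattice of $H^3(\cM_z)$, and
\item a short morphism $v_z\colon V(M_0)\to H^3(U_z)/N_z$ with $v_z(\Omega)\in\C^*\Omega_z$.
\end{enumerate}
Then $\kappa_z(T_zB)\subset\Gr_F^2N_z$ for some $z\in\Theta$.
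\end{prop}

\begin{proof}
The orthogonal projector onto a unimodular Hodge sublattice is an integral Hodge class in $\operatorname{End}H^3(\cM_z)$, of norm at most $\sqrt{b_3(\cM_z)}$. By Theorem~\ref{loci}, after a base change and passing to a dense subset of $\Theta$, the $N_z$ are fibres of a subvariation $\mathcal N\subset W_3\cH$.

The $v_z$ are Hodge classes in $\operatorname{Hom}(V(M_0),\cH/\mathcal N)$. They are short, so their images in $\Gr_0^W$ are bounded. By Theorem~\ref{loci} again, we may assume that they are values of a flat morphism $v$. Then $v(\Omega)$ is a non-zero flat section of $F^3(\cH/\mathcal N)$, the line bundle spanned by $\Omega_z$. Hence $\nabla_\xi\Omega_z\in\C\Omega_z+N_z\otimes\C$ for every tangent vector $\xi$.
\end{proof}

\section{Fano models of 3-folds}

\subsection{Proof of Theorem \ref{tame}}
Suppose there are infinitely many non-isomorphic targets, and choose a point of $\cF$ for each. Let $Z$ be a minimal closed set containing infinitely many of these points. It is irreducible, the points are dense in it, and infinitely many of them lie in a prepared $B\subset Z$.

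Let $M_0\to X$ be a log resolution. The induced maps from $M_0$ are still tame. Lemma~\ref{compare} and Proposition~\ref{flat}, with $N_z=0$, show that $\kappa$ vanishes at one point. It has constant rank, so it vanishes identically. By Lemma~\ref{torelli} all the pairs over $B$ are isomorphic, a contradiction. \qed

\subsection{Proof of Theorem \ref{main}}
By Lemma~\ref{good} we may replace $(X,S)$ by a good pair $(Y_0,S)$, with resolution $M_0$. Let $\Sigma\subset\cF$ be the set of Fano models, and let $Z$ be an irreducible component of its closure in the parameter scheme. It is $G$-invariant. We must show that $Z$ is unirational and that $Z\cap\cF\subset\Sigma$. Choose a prepared $B\subset Z$ that meets no other component.

\subsubsection{Moving the curves}
Take $x\in B\cap\Sigma$. Lemmas~\ref{factor} and~\ref{deform} give $\psi\colon\Delta\to\Sigma$ with $\psi(0)=x$. We shrink $\Delta$ so that $\psi(\Delta)\subset B$.

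Choose a polydisc $\Delta_1\subset\Delta$ on which all $\Gamma_{j,t}$ are smooth. For $t\in\Delta_1$ the map from $M(t)$ to the pair $\psi(t)$ is tame, so Lemma~\ref{compare} gives
\[
u_t\colon V(M(t))\to H^3(U_{\psi(t)}).
\]
After trivialising the lattices over $\Delta_1$, there are only countably many possibilities for $u_t$. So one flat map $u$ equals $u_t$ on a thick set. By analytic continuation, $u(\Omega_t)=c(t)\Omega_{\psi(t)}$ on all of $\Delta_1$, with $c$ holomorphic.

Fix $t$ in the thick set, so that $c(t)\neq0$. Put $z=\psi(t)$ and $N_z=u_t(\Lambda_t)\otimes\Q$. Differentiating the last identity and using Lemma~\ref{curves}, we get
\begin{equation}\label{onto}
\kappa_z(\psi_*T_t\Delta)=\Gr_F^2N_z .
\end{equation}
By Lemma~\ref{compare}, $N_z$ satisfies condition (1) of Proposition~\ref{flat}. By \eqref{sequence}, $u_t$ induces a morphism $V(M_0)\to H^3(U_z)/N_z$ satisfying condition (2).

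\subsubsection{These deformations fill the component}
Since $\Delta$ may be taken arbitrarily small, every $x\in B\cap\Sigma$ lies in the closure of the points $z$ just constructed. These points are therefore Zariski dense in $B$. By Proposition~\ref{flat} and \eqref{onto}, one of them satisfies
\[
T_zB=\psi_*T_t\Delta+\ker\kappa_z .
\]
By Lemma~\ref{torelli}, the corresponding map $G\times\Delta\to Z$ is a submersion at $(1,t)$. We keep this $\psi$ from now on. The set $G\cdot\psi(\Delta)\subset\Sigma$ contains a non-empty Euclidean open subset of $Z$.

\subsubsection{Unirationality}
The contraction from $Y_{1,t}$ to $\psi(t)$ is given by the complete linear system of a class in the countable group $\Cl(Y_{1,t})=\Cl(Y_0)\oplus\Z^k$. This class is constant on a thick subset $A\subset\Delta$. The relative linear system of that class on the algebraic family $\{Y_{1,t}\}$ defines a $G$-equivariant rational map from $G\times P$ to the parameter scheme. For $t\in A$ outside a proper closed subset of $P$, it sends $G\times\{t\}$ onto the orbit of $\psi(t)$.

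Let $Z'$ be the closure of its image. As $A$ is Zariski dense in $P$, we have $Z'\subset Z$. As $\psi^{-1}(Z')$ is analytic and thick, we have $G\cdot\psi(\Delta)\subset Z'$. Hence $Z'=Z$, and $Z$ is unirational.

\subsubsection{Closedness}
The graphs of volume preserving maps from $Y_0$ to the fibres over $B$ are parametrised by countably many schemes of finite type over $B$. Since $\Sigma$ contains a Euclidean open subset of $B$, one of them dominates $B$.

Given $z_0\in Z\cap\cF$, choose a curve in $Z$ through $z_0$ whose general point lies in the image of this scheme. After normalisation and a finite base change, Lemma~\ref{special} applies and gives $z_0\in\Sigma$.

Finally, $Z\cap\cF$ is constructible. If it is a countable union of $G$-orbits, it is a finite union, by Noetherian induction. This gives the last assertion of the theorem. \qed

\subsection{Proof of Corollary \ref{links}}
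Let $S\in|-K_X|$ have Du Val singularities. Then $(X,S)$ is plt by inversion of adjunction \cite[Theorem~5.50]{KM98}. It is canonical because $K_X+S$ is Cartier, so it is a K3 pair. Consider a basic link
\[
X\longleftarrow Y\dashrightarrow Y'\longrightarrow X',
\]
extracting a divisor $E$. Its centre lies on $S$, since $K_X$ is trivial off $S$. Hence the non-negative integer
\[
\ord_E\Omega=a(E,X)-\ord_ES
\]
is less than $1$, so it is zero. The transform $S'$ of $S$ therefore satisfies $K_{X'}+S'\sim0$, and $S'\neq0$ because $X'$ is Fano. Thus $(X',S')$ is a Fano pair and the link is volume preserving.

The map $X\dashrightarrow Y$ is an isomorphism away from a point. The antiflips, flops and flips in $Y\dashrightarrow Y'$ modify only rational curves, and $Y'\to X'$ is a morphism. So the link is tame. The argument repeats on $(X',S')$, so every chain of basic links is tame. Part (1) now follows from Theorem~\ref{tame}.

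In part (2), the Sarkisov program \cite{Co} and part (1) show that the pliability is a finite set $\{X_1,\dots,X_l\}$. Each $X_i$ has finitely many links, because the divisors of discrepancy at most $1$ over a terminal singular point all appear on one log resolution. Each $\Aut(X_i)$ is finite, since a positive dimensional linear algebraic group of automorphisms would make $X$ ruled, hence not solid. These links and automorphisms generate the groupoid of birational maps between the $X_i$. Therefore $\Bir(X)$ is finitely generated. \qed

\end{document}
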